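# A General Cut Elimination Theorem for Deep Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep Inference gives cut-free proof systems to logics, such as BV and MAV, whose self-dual connectives defeat the sequent calculus. Cut elimination has mostly been proved for one system at a time. The existing general theorem, for subatomic systems, requires linear rules of a single shape.

We give a syntactic condition on sequent rules, called *separation*, that is checked one rule at a time. Every extension of Multiplicative-Additive Linear Logic by monotone connectives and separated rules has an analytic Deep Inference system. The system is computed from the rules, satisfies splitting, and admits Cut together with the whole up fragment. The theorem covers every inequality between terms with no par on the left and no tensor on the right, however deeply nested or non-linear.

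For linear sequent rules the condition is exact: a splitting system exists if and only if the rules are separated, and the separated linear rules form a maximal consistent set. We also obtain a general decidability theorem. The proof of cut elimination is semantic.

**Keywords:** Linear Logic, Deep Inference, Cut Elimination, Chu Construction, Algebraic Proof Theory

## 1 Introduction

We show how to turn a large class of axioms and rules over multiplicative-additive linear logic [10, MALL] into analytic Deep Inference systems. We prove generalised cut elimination for all of these systems at once.

### 1.1 Deep Inference, Splitting, and General Cut-Elimination Theorems

In a Deep Inference system, a rule may rewrite any part of a formula. This freedom is needed for Guglielmi's BV [12], which has a self-dual non-commutative connective and, by a theorem of Tiu [23], no shallow system. Guglielmi eliminated Cut from BV by *splitting*: in a provable formula, the context of a connective can be rewritten until it shows the dual connective. Splitting had to be proved afresh for the exponentials [13] and for Horne's system MAV [16], which adds the additives.

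Aler Tubella and Guglielmi [1] asked what these proofs have in common, and proved a splitting theorem for a class of *subatomic* systems. Theirs is the closest earlier result to ours. It concerns binary connectives, linear rules of one fixed shape, and equations expressing associativity, commutativity, units, and identities between constants. Contraction-like rules are excluded.

For other formalisms, the general theory starts from axioms. There are algorithms that turn axioms into analytic rules of sequent and hypersequent calculi [5, 7] and of display calculi [4, 11]. Their reach is tied to completions of ordered algebras, such as MacNeille completions [6] and canonical extensions. The modular law, for example, is preserved by neither [9, 14].

Atkey and Kokke [2] gave a short semantic proof of cut elimination for MAV and several related systems. They replaced the phase spaces of Okada's method [18] by a combination of order ideals, Day products [8] and the Chu construction [3]. Hefford and Wilson [15] have since studied the Chu step for categories. This combination is our starting point.

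### 1.2 Contribution and Content of this Paper

1. In Section 2 we define *separated* sequent rules. We associate an analytic Deep Inference system D(R) to any set R of them. No compatibility between the rules is required, and the sequent calculus they define need not admit cut elimination.
2. Our main result, Theorem 4.1, says that D(R) proves everything that can be proved from R with Cut. Theorem 4.2 shows that D(R) satisfies splitting.
3. Theorem 5.1 shows that, for linear rules, separation is also necessary. Proposition 5.2 shows that no decidable criterion is exact for arbitrary Deep Inference systems.
4. Theorem 6.1 derives decidability for a class of these logics.

The ideals and Chu pairs of Section 3 are adapted from [2]. What is new is the criterion, the rewrite rules that it generates, the proof that these rules suffice (Lemma 3.5 and Proposition 3.8), and the converse. Section 7 gives applications. The proofs have not been mechanised.

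## 2 Separated Rules and their Deep Inference Systems

### 2.1 Structures and Logics

**Definition 2.1.** A *signature* is a set of *operators* of finite arity, with an arity-preserving involution f ↦ f̄. Each operator is declared *positive*, *negative* or *neutral*, and the involution exchanges the positive and negative ones. In particular, self-dual operators are neutral.

The *connectives* are the operators together with the dual pairs ⊗/⅋, 1/⊥, &/⊕ and ⊤/0. *Structures* P, Q, K are built by connectives from literals α and ¬α. We write ¬P for the De Morgan dual, where ¬f(P₁,…,Pₙ) = f̄(¬P₁,…,¬Pₙ).

*Terms* s, t are built by connectives from variables. They contain neither literals nor negation. We write tθ for the result of a substitution θ, and t° for t with its connectives dualised and its variables unchanged. For a finite multiset Γ, we write ⅋Γ for the par of its members. An empty par is ⊥ and an empty & is ⊤.

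A *sequent rule* has the form Γ₁; …; Γₘ / t₁,…,tₙ. The premises Γⱼ are finite multisets of terms.

**Definition 2.2.** For a set R of sequent rules, L(R) is the one-sided sequent calculus with all instances of the rules in R and of the following rules:

| | | | |
|---|---|---|---|
| Identity | / P, ¬P | Cut | Γ, P; Δ, ¬P / Γ, Δ |
| 1 | / 1 | ⊗ | Γ, P; Δ, Q / Γ, Δ, P⊗Q |
| ⊥ | Γ / Γ, ⊥ | ⅋ | Γ, P, Q / Γ, P⅋Q |
| ⊤ | / Γ, ⊤ | & | Γ, P; Γ, Q / Γ, P&Q |
| ⊕ | Γ, Pᵢ / Γ, P₁⊕P₂ | Mono | x₁, y₁; …; xₙ, yₙ / f(x₁,…,xₙ), f̄(y₁,…,yₙ) |

There is one Mono rule for each operator f. We write P ≤ Q when the sequent ¬P, Q is provable. This is a preorder for which every connective is monotone. A sequent Γ is provable if and only if ⅋Γ is.

### 2.2 Separated Rules

A term is *plain* if it contains neither ⊗ nor a positive operator. In the conclusion of each rule we designate at least one term as *active*. The remaining terms are *passive*, and each of them must have a negative operator at its head.

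**Definition 2.3.** A rule Γ₁; …; Γₘ / t₁,…,tₙ is *separated* if each of its variables occurs exactly once in the conclusion, and for every active tᵢ:

- **(S1)** each premise either contains no variable of tᵢ, or has the form x, Δ where x is a variable of tᵢ and Δ contains none;
- **(S2)** every tₖ with k ≠ i is plain.

If all operators are neutral, every term is active. Condition (S1) then forbids two variables of the same term from meeting in a premise.

**Example 2.4.** Mono is separated. Both terms are active if f is neutral, and otherwise only the term with the positive head is active. For a self-dual binary operator ◁, the following rule is also separated:

> (Seq)  x₁, y₁, z₁; x₂, y₂, z₂ / x₁◁x₂, y₁◁y₂, z₁◁z₂.

An *axiom* φ ≤ ψ, where φ and ψ are terms, asserts φθ ≤ ψθ for all θ. Variables may be repeated and may occur on one side only. We convert axioms into rules by the linearisation used in [5].

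**Proposition 2.5.** *Suppose that φ° is plain, and that either ψ is plain or φ has a positive operator at its head. Then φ ≤ ψ is interderivable with a separated rule.*

*Proof.* Obtain φ′ and ψ′ by replacing each variable occurrence in φ and ψ by a fresh variable. The rule has conclusion (φ′)°, ψ′. It has a premise y, z whenever y in φ′ and z in ψ′ replace the same variable. The term ψ′ is active, and so is (φ′)° unless its head is negative. This rule is separated.

To derive φθ ≤ ψθ, send each y replacing x to ¬θ(x), and each z replacing x to θ(x). The premises become identities.

Conversely, let θ be an instance of the rule with provable premises. Let ρ(x) be the & of all θ(z) with z replacing x. Then ¬θ(y) ≤ ρ(x) for every y replacing x, and ρ(x) ≤ θ(z) for every z replacing x. Monotonicity and the axiom give ¬((φ′)°θ) ≤ φρ ≤ ψρ ≤ ψ′θ. ∎

Over neutral operators, this covers every axiom with no ⅋ on the left and no ⊗ on the right.

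### 2.3 The System D(R)

As in [2], we present Deep Inference by rewriting, with arrows directed from conclusion to premise.

**Definition 2.6.** A *system* is a set of rewrite rules "s ⟶ t if u₁,…,uₘ", where s, t and the *side conditions* uⱼ are terms. Its *inference* relation is the least relation ⟶ on structures that:

- is closed under one-hole contexts;
- contains ¬α ⅋ α ⟶ 1 for every atom α;
- contains sθ ⟶ tθ whenever uⱼθ ⟶\* 1 for all j.

The system *proves* P if P ⟶\* 1. It is *analytic* if, in each rule, all variables of t and of the uⱼ occur in s.

An analytic rule never guesses or negates a structure, and never introduces an atom. Side conditions are a convenience, and Remark 4.3 removes them.

Fix a set R of separated rules. A connective is *tracked* if it is a neutral or negative operator, or if it is a MALL connective other than ⊗ that occurs in the conclusion of a rule of R.

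**Definition 2.7.** The system D(R) has four groups of rules.

**Base.** The commutative monoid laws for (⅋, ⊥), in both directions, and:

> (x⊗y)⅋z ⟶ x⊗(y⅋z),  x⊗y ⟶ y⊗x,  x⊗1 ⟶ x,  x⊕y ⟶ x,  x⊕y ⟶ y,
>
> (x&y)⅋z ⟶ (x⅋z)&(y⅋z),  1&1 ⟶ 1,  ⊤⅋z ⟶ ⊤,  ⊤ ⟶ 1.

**Match.** For each operator f:

> f(x₁,…,xₙ) ⅋ f̄(y₁,…,yₙ) ⟶ 1  if x₁⅋y₁, …, xₙ⅋yₙ.

**Merge.** For each tracked connective c other than ⊕ and 0:

> c(x₁,…,xₙ) & c(y₁,…,yₙ) ⟶ c(x₁&y₁,…,xₙ&yₙ),  ⊤ ⟶ c(⊤,…,⊤).

If & is tracked, we add x ⟶ x&⊤ and x ⟶ ⊤&x. If ⊕ is tracked, we add x ⟶ x⊕x. If 0 is tracked, we add x ⟶ 0.

**Rotate.** Take a rule of R and an active term tᵢ of its conclusion. For each variable x of tᵢ, let σ(x) be the & of the terms ⅋Δ, taken over all premises of the form x, Δ. The *rotation* at tᵢ is

> ⅋{tₖ | k ≠ i} ⟶ tᵢ°σ.

It has a side condition ⅋Γ for each premise Γ that contains no variable of tᵢ.

The Merge rules generalise the medial rules of [16, 22]. Each rotation of (Seq) is, up to renaming, the sequence rule of BV:

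> (x₁◁x₂) ⅋ (y₁◁y₂) ⟶ (x₁⅋y₁) ◁ (x₂⅋y₂).

By (S1), D(R) is analytic. It is finite when R and the signature are finite. The construction is modular: D(R ∪ R′) = D(R) ∪ D(R′).

The *symmetric system* S(R) extends D(R) in two ways. It has the rule P⅋¬P ⟶ 1 for every structure P. For each rule instance P ⟶ Q, it also has the *up rule* ¬Q ⟶ ¬P, under the same side conditions. In particular, S(R) contains Cut, ⊥ ⟶ ¬P⊗P.

**Lemma 2.8.** *If P ⟶ Q in S(R), then Q ≤ P in L(R).*

*Proof.* We use induction on the definition of ⟶, so we may assume that the side conditions are theorems. Contexts preserve ≤, and duality reverses it. The Base rules and P⅋¬P ⟶ 1 are sound in MALL. Match follows from Mono. Merge follows from monotonicity and the lattice laws.

Consider an instance θ of the rotation at tᵢ. Extend θ to the variables of tᵢ by θ(x) = ¬(σ(x)θ). A premise x, Δ becomes provable because σ(x)θ ≤ ⅋Δθ. The other premises are the side conditions. The conclusion of the rule therefore gives ¬(tᵢθ) ≤ ⅋{tₖθ | k ≠ i}. Finally, ¬(tᵢθ) = (tᵢ°σ)θ. ∎

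## 3 A Semantic Model for L(R)

We now build a model of L(R), including Cut, from the derivations of D(R). Throughout this section, ⟶ refers to D(R).

### 3.1 Ideals

**Definition 3.1.** An *ideal* is a set X of structures that contains ⊤, is closed under &, and contains P whenever P ⟶ Q for some Q ∈ X.

For sets X and Y of structures, we use the following notation.

- ↓X is the set of all P such that P ⟶\* Q for some Q ∈ X.
- ⟨X⟩ is the least ideal containing X. It consists of the structures that rewrite to an &-combination of ⊤ and members of X.
- Connectives act on sets elementwise. For example, X⅋Y = {P⅋Q | P ∈ X, Q ∈ Y}.
- X ⊸ Y is the set of all K such that K⅋P ∈ Y for every P ∈ X.

The set Pr = ↓{1} of provable structures is an ideal, by 1&1 ⟶ 1 and ⊤ ⟶ 1. So is the set Str of all structures. Membership in an ideal is invariant under the monoid laws for ⅋, and we use this without comment.

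**Lemma 3.2.**

1. *If Z is an ideal, so is Y ⊸ Z. Hence X⅋Y ⊆ Z implies ⟨X⟩⅋⟨Y⟩ ⊆ Z.*
2. *If c is tracked and is neither ⊕ nor 0, and X₁,…,Xₙ are ideals, then ↓c(X₁,…,Xₙ) is an ideal.*

*Proof.* For (1), the rules ⊤⅋z ⟶ ⊤ and (x&y)⅋z ⟶ (x⅋z)&(y⅋z) show that Y ⊸ Z is an ideal. If it contains X, it contains ⟨X⟩. Repeat this with the two factors exchanged. Part (2) is immediate from the two Merge rules for c. ∎

### 3.2 Chu Construction

**Definition 3.3.** A *pair* a = (a⁺, a⁻) consists of two ideals with a⁺⅋a⁻ ⊆ Pr. Its dual is ¬a = (a⁻, a⁺). The connectives act on pairs as follows:

| pair | component + | component − |
|---|---|---|
| a⅋b | (b⁻ ⊸ a⁺) ∩ (a⁻ ⊸ b⁺) | ⟨a⁻⅋b⁻⟩ |
| ⊥ | Pr | ⟨{⊥}⟩ |
| a&b | a⁺ ∩ b⁺ | ⟨a⁻ ∪ b⁻⟩ |
| ⊤ | Str | ⟨∅⟩ |
| f(a₁,…,aₙ), f neutral | ↓f̄(a₁⁺,…,aₙ⁺) | ↓f(a₁⁻,…,aₙ⁻) |
| f(a₁,…,aₙ), f negative | ↓f(a₁⁻,…,aₙ⁻) ⊸ Pr | ↓f(a₁⁻,…,aₙ⁻) |

For ⊗, 1, ⊕, 0 and the positive operators, we put c(a₁,…,aₙ) = ¬c̄(¬a₁,…,¬aₙ).

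All the components are ideals, by Lemma 3.2. In the first four rows, the condition on pairs holds on the generators of the second component, and so holds by Lemma 3.2(1). In the fifth row it follows from Match, and in the sixth it is immediate.

The equation ¬c(a₁,…,aₙ) = c̄(¬a₁,…,¬aₙ) holds for every connective. For neutral operators this is because the fifth row is symmetric. We will use the following instances:

> (a⊗b)⁺ = ⟨a⁺⅋b⁺⟩,  (a⊗b)⁻ = (b⁺ ⊸ a⁻) ∩ (a⁺ ⊸ b⁻),  (a⊕b)⁻ = a⁻ ∩ b⁻.

Given an assignment a of a pair aₓ to each variable x, we write t(a) for the value of the term t.

**Lemma 3.4 (Closure).** *Let t be any term. If θ(x) ∈ aₓ⁻ for all its variables x, then tθ ∈ t(a)⁻. If θ(x) ∈ aₓ⁺ for all its variables x, then t°θ ∈ t(a)⁺.*

*Proof.* The second claim is the first applied to t° and the pairs ¬aₓ. By induction, it suffices to prove the first for a single connective.

The claim is immediate for ⅋, &, the four units, and the neutral and negative operators. For positive operators it follows from Match. For ⊕, use P⊕Q ⟶ P and P⊕Q ⟶ Q. For ⊗, let P ∈ a⁻, Q ∈ b⁻ and K ∈ b⁺. Then

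> (P⊗Q)⅋K ⟶ P⊗(Q⅋K) ⟶\* P⊗1 ⟶ P.

So P⊗Q ∈ b⁺ ⊸ a⁻. The other membership follows by commutativity of ⊗. ∎

For plain terms there is a converse. It lets us apply a rewrite rule to an arbitrary member of a semantic value.

**Lemma 3.5 (Inversion).** *Let t be built from tracked connectives, with no repeated variable. If P ∈ t(a)⁻, then P ⟶\* tθ for some θ with θ(x) ∈ aₓ⁻ for all variables x of t.*

*Proof.* We first show, for every tracked c, that

> c(a₁,…,aₙ)⁻ ⊆ ↓c(a₁⁻,…,aₙ⁻).

For operators and for 1, this holds by definition. For ⊕ and 0, use P ⟶ P⊕P and P ⟶ 0. For ⅋, ⊥, & and ⊤, the right side is an ideal by Lemma 3.2(2), so it only needs to contain the generators of the left side. This is clear except for &, where we use P ⟶ P&⊤ and P ⟶ ⊤&P.

The lemma follows by induction on t, rewriting inside each argument in turn. The substitutions for different arguments have disjoint domains, so they can be combined. ∎

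### 3.3 Validity of Sequents and Rules

For a finite multiset Γ of pairs, let Γ⁻ be the elementwise par of their second components. If Γ is empty, Γ⁻ = {⊥}.

**Definition 3.6.** A multiset Γ of pairs is *valid* if Γ⁻ ⊆ Pr and, for every way of writing Γ = Γ′, b, we have (Γ′)⁻ ⊆ b⁺. We call the latter inclusion the *condition at b*.

The condition at any one member implies Γ⁻ ⊆ Pr. This definition is the ordered case of a morphism in the Chu polycategory [21].

**Proposition 3.7.** *Identity, Cut and the rules for the MALL connectives preserve validity.*

*Proof.* The conditions for Identity and for the rule 1 are trivial.

*Cut.* Let Γ, a and Δ, ¬a be valid. Then Γ⁻ ⊆ a⁺ and Δ⁻ ⊆ a⁻, so Γ⁻⅋Δ⁻ ⊆ Pr. If Γ = Γ′, d, then (Γ′)⁻⅋Δ⁻ ⊆ (Γ′)⁻⅋a⁻ ⊆ d⁺. Members of Δ are treated symmetrically.

*The rules ⅋, ⊥, & and ⊤.* The condition at the principal pair follows from the premises by the table in Definition 3.3. At any other member, the premises give the required inclusion for the generators of the principal pair's second component. Lemma 3.2(1) extends it to the whole ideal.

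*The rule ⊕.* Passing from aᵢ to a₁⊕a₂ enlarges the first component and shrinks the second. This preserves validity.

*The rule ⊗.* Let Γ, a and Δ, b be valid. Then Γ⁻⅋Δ⁻ ⊆ a⁺⅋b⁺ ⊆ (a⊗b)⁺. Since Δ⁻ ⊆ b⁺, we also have Δ⁻⅋(a⊗b)⁻ ⊆ a⁻. So the condition at a member of Γ follows from the first premise. Members of Δ are treated symmetrically. ∎

**Proposition 3.8.** *The rules of R and the Mono rules preserve validity.*

*Proof.* All these rules are separated. The rotations of R belong to D(R), and the rotations of Mono have identical sides. Let a be an assignment under which the premises are valid.

First let tᵢ be active, and take Pₖ ∈ tₖ(a)⁻ for each k ≠ i. By (S2), these terms tₖ are built from tracked connectives, and no variable occurs twice among them. Lemma 3.5 therefore gives a single substitution θ such that Pₖ ⟶\* tₖθ for all k ≠ i, and θ(y) ∈ a_y⁻ for every variable y outside tᵢ.

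By (S1), there are two kinds of premise.

- A premise Γ may contain no variable of tᵢ. Then ⅋Γθ ∈ Γ(a)⁻ ⊆ Pr, by Lemma 3.4 and validity. So the side conditions of the rotation hold.
- A premise may have the form x, Δ with x in tᵢ. Then ⅋Δθ ∈ Δ(a)⁻ ⊆ aₓ⁺, by Lemma 3.4 and the condition at aₓ.

Since aₓ⁺ contains ⊤ and is closed under &, we obtain σ(x)θ ∈ aₓ⁺ for each variable x of tᵢ. The rotation and Lemma 3.4 now give

> ⅋{Pₖ | k ≠ i} ⟶\* ⅋{tₖθ | k ≠ i} ⟶\* (tᵢ°σ)θ ∈ tᵢ(a)⁺.

This is the condition at tᵢ(a).

Some term is active, so t₁(a)⁻ ⅋ ⋯ ⅋ tₙ(a)⁻ ⊆ Pr. If tⱼ is passive, its head is negative, and so tⱼ(a)⁺ = tⱼ(a)⁻ ⊸ Pr. The condition at tⱼ(a) is then exactly this last inclusion. ∎

## 4 Semantic Cut-Elimination and Splitting

Interpret an atom by ⟦α⟧ = (⟨{¬α}⟩, ⟨{α}⟩). This is a pair, by ¬α⅋α ⟶ 1 and Lemma 3.2(1). Put ⟦¬α⟧ = ¬⟦α⟧, and extend the interpretation to all structures by Definition 3.3. Then ⟦¬P⟧ = ¬⟦P⟧. By Lemma 3.4,

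> P ∈ ⟦P⟧⁻ for every structure P.  (†)

**Theorem 4.1 (Generalised cut elimination).** *Let R be any set of separated rules. For every structure P, the following are equivalent:*

1. *P is provable in the sequent calculus L(R), with Cut;*
2. *P is provable in the symmetric system S(R);*
3. *P is provable in the analytic system D(R).*

*Proof.* Clearly (3) implies (2), and (2) implies (1) by Lemma 2.8. Assume (1). By Propositions 3.7 and 3.8, the one-element multiset ⟦P⟧ is valid, so ⟦P⟧⁻ ⊆ Pr. By (†), P ∈ Pr, which is (3). ∎

Splitting is usually the hard lemma on the way to cut elimination. Here it can be read off the model.

**Theorem 4.2 (Splitting).** *Suppose that D(R) proves K⅋P.*

1. *If P = f(P₁,…,Pₙ) with f neutral or positive, then K ⟶\* f̄(K₁,…,Kₙ), where each Kᵢ⅋Pᵢ is provable.*
2. *If P = P₁⊗P₂, then K rewrites to an &-combination of ⊤ and structures K₁⅋K₂ for which K₁⅋P₁ and K₂⅋P₂ are provable.*
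3. *If P is a literal, then K rewrites to an &-combination of ⊤ and ¬P.*

*Proof.* By Lemma 2.8, L(R) proves K, P. So ⟦K⟧, ⟦P⟧ is valid, and K ∈ ⟦K⟧⁻ ⊆ ⟦P⟧⁺. Each claim follows by unfolding ⟦P⟧⁺. In (1) and (2), note that Kᵢ ∈ ⟦Pᵢ⟧⁺ implies Kᵢ⅋Pᵢ ∈ Pr, by (†). ∎

**Remark 4.3.** One auxiliary unary symbol [–] removes all side conditions. Replace "s ⟶ t if u₁,…,uₘ" by s ⟶ (⋯(t⊗[u₁])⊗⋯)⊗[uₘ], and add [1] ⟶ 1. The new system is analytic and simulates D(R).

It proves no additional bracket-free structures. To see this, read [P] as 1 if the reading of P is a theorem of L(R), and as 0 otherwise. This operation is monotone. If all side conditions of a step are read as theorems, the proof of Lemma 2.8 applies. Otherwise the right side is equivalent to 0, and the step is again sound.

## 5 Necessity of Separation

In this section and the next, all operators are neutral. A rule is *linear* if:

- its premises are non-empty multisets of variables;
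- the terms of its conclusion are built from variables, operators, 1 and ⊥;
- each variable occurs exactly once in the premises and exactly once in the conclusion.

A linear rule is separated precisely when no premise contains two variables of the same term. Let Sep be the set of all separated linear rules over the signature. Let L⁻(R) be the calculus L(R) in the language without ⊤ and 0.

**Theorem 5.1.** *For a set R of linear rules, the following are equivalent:*

1. *Every rule of R is separated.*
2. *L⁻(R) has the same theorems as some analytic system with the splitting property of Theorem 4.2(1).*
3. *L(R ∪ Sep) is consistent, that is, some structure is unprovable.*

*Proof.* For any set R′ of linear rules, L⁻(R′) has the following models. Give each atom an integer value, and its dual the opposite value. Read 1 and ⊥ as zero, & as minimum, ⊕ as maximum, and all other connectives as sum. Every provable sequent then has a non-negative sum. Every structure without atoms has value zero. Giving α the value −1 shows:

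> L⁻(R′) does not prove K⅋α for any atom-free K.  (‡)

*(1) implies (2).* No rule of D(R) produces ⊤ or 0 unless ⊤ occurs on its left side. So derivations from a structure without these units stay in that language. The proof of Lemma 2.8 then takes place in L⁻(R). Theorems 4.1 and 4.2 give (2).

*(1) implies (3).* Here R ∪ Sep = Sep. If L(Sep) proved α, then D(Sep) would prove it. By the previous paragraph, so would L⁻(Sep). This contradicts (‡) with K = ⊥.

Now suppose that (1) fails. Some rule has a premise containing two variables x and y of one term, say t₁. Substitute P for x, ¬P for y, and ⊥ for the rest of that premise. In each other premise, substitute 1 for one variable and ⊥ for the rest. All premises become provable. So for every P we can prove

> b(P, ¬P), e₂, …, eₙ.  (§)

Here b(x, y) is t₁ with its other variables replaced by units, and the eₖ are built from operators, 1 and ⊥.

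*(2) fails.* Suppose there is a system as in (2), and take P = α in (§). Apply splitting at each operator on the path from the root of b to x. The initial context e₂⅋⋯⅋eₙ is atom-free, and analytic rules introduce no atoms. We reach a provable K⅋α with K atom-free, contradicting (‡).

*(3) fails.* Take P = ⊤ in (§), and put B = b(⊤, 0). Each ¬eₖ is the conclusion of a premise-free rule of Sep, so B is provable by Cut. The following rule also belongs to Sep:

> x, x′; y, y′, z / b°(x, y), b°(y′, x′), z.

Put x = y′ = z = 0 and x′ = y = ⊤. Both premises contain ⊤, so we obtain ¬B, ¬B, 0. Two cuts with B prove 0, and hence every structure. ∎

Thus Sep is a maximal consistent set of linear rules. Part (3) does not depend on any choice of proof formalism.

For arbitrary systems, there is no exact decidable criterion.

**Proposition 5.2.** *It is undecidable whether Cut is admissible in a given finite analytic system.*

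*Proof.* Take a finitely presented semigroup with undecidable word problem [19], and regard its generators as unary self-dual operators. Add unary self-dual operators h and h′, and self-dual constants c and e.

Given words u and v, let R express the semigroup relations and the equations c = h(u(e)) and c = h′(u(e)), using Proposition 2.5. The rotations are these equations read in both directions. Extend D(R) by

> c ⟶ h(v(e)),  c ⟶ h′(v(e)).

If u = v in the semigroup, the new rules are derivable, so Cut is admissible by Theorem 4.1.

Suppose that u ≠ v. Both h(v(e))⅋c and c⅋h′(v(e)) are provable. So h(v(e))⅋h′(v(e)) is provable with Cut. Without Cut, and up to the monoid laws for ⅋, it rewrites only to structures h(v₁(e))⅋h′(v₂(e)) with v₁ = v₂ = v in the semigroup. None of these is 1. ∎

## 6 Decidability

A linear rule is *uniform* if:

- its conclusion has at least two terms and contains neither 1 nor ⊥;
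- each premise contains exactly one variable from each term;
- all its terms contain the same number of unary operators.

Examples are (Seq), and the rules obtained from associativity, commutativity and interchange laws for any number of binary operators.

**Theorem 6.1.** *If the signature is finite and has no nullary operators, and R is a finite set of uniform rules, then L⁻(R) is decidable.*

*Proof.* As in Theorem 5.1, it suffices to decide provability in D(R) of structures without ⊤ and 0. Define a weight as follows:

- ⊥ has weight 1, while 1 and the literals have weight 2;
- ⅋ multiplies weights;
- a unary operator adds one;
- every other connective sums the weights of its arguments.

By inspection, Base, Match and Merge steps do not increase the weight. The side conditions of Match weigh no more than its left side.

Rotations of uniform rules have no side conditions. Consider the rotation at tᵢ, and let d be the number of unary operators in each term. Let wₖⱼ be the weight substituted for the variable of tₖ in the jth premise. Expanding the product gives

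> ∏_{k≠i} (d + ∑ⱼ wₖⱼ) ≥ d + ∑ⱼ ∏_{k≠i} wₖⱼ.

These are the weights of the two sides, so rotations do not increase the weight either.

Call a structure *reduced* if no argument of a ⅋ is ⊥. Every structure equals a reduced one of the same weight modulo the monoid laws. In a reduced structure, proper substructures have strictly smaller weight. So, modulo the monoid laws, only finitely many structures can occur in a proof of a given P or in the proofs of its side conditions.

The steps between these structures can be listed. The substituted structures weigh no more than P, and the context, filled with an atom, weighs at most twice as much as P. Both may be taken reduced. Provability is then a least fixed point on a finite set, which can be computed. ∎

## 7 Applications and Future Work

By modularity, the following examples can be combined freely in Theorem 4.1.

**MAV.** Let R consist of (Seq) and the axioms saying that 1 and ⊥ are equivalent and that (◁, 1) is a monoid. Every rule of MAV is sound for L(R).

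Now identify 1 with ⊥, and consider structures without additive units. The Base rules and the rotations become normal rules or equations of MAV. Merge becomes its medial and tidy rules. Match follows from the sequence rule and 1◁1 = 1. So Theorem 4.1 specialises to the theorem of [2, 16], and to cut elimination for BV.

**Non-commutative contraction.** Retoré [20] constructed a self-dual modality on coherence spaces, which we write ★, with ★A isomorphic to ★A◁★A. He left its proof rules open. Add the axiom ★x ≤ ★x◁★x to MAV. Its converse follows by duality. The rotations are

> ★x ⟶ ★x◁★x,  ★x◁★y ⟶ ★(x&y).

Together with Match and Merge, these give a cut-free system for the two laws. The further law x ≤ ★x of his model is also separated. We make no claim of completeness for coherence spaces.

**Lattice and modal laws.** Every lattice inequality falls under Proposition 2.5. So MALL with the modular law has a finite analytic system with cut elimination, despite the failure of the completions mentioned in the introduction.

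The same holds for inequalities between arbitrary strings of neutral modalities. McKinsey's axiom □◇x ≤ ◇□x has the single rotation ◇□x ⟶ □◇x. Without additive units, this logic is decidable by Theorem 6.1.

**Exponentials.** Let ! be positive, with dual ?. Take the rules x / !x and x, y, z / !x, ?y, ?z. Add the axioms !x ≤ x, !x ≤ !!x, !x ≤ 1 and !x ≤ !x⊗!x. The rotations are

> ⊥ ⟶ ?⊥,  ?y⅋?z ⟶ ?(y⅋z),  ?x ⟶ x,  ?x ⟶ ??x,  ?x ⟶ ⊥,  ?x ⟶ ?x⅋?x.

These differ from the usual down rules of [13], but they present the same modalities. Since full linear logic is undecidable [17], separation alone cannot imply decidability.

Two important laws lie outside our criterion: unrestricted contraction x ≤ x⊗x, and the classical medial rule between ⊗ and ⅋. Our theorem therefore does not cover Deep Inference for classical logic. It would be valuable to have one model that handles both these laws and self-dual connectives, in the cases where they are compatible. Our converse is limited to linear rules, and we leave its extension to non-linear rules open.
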